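\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\CSV}{\mathcal{SV}}
\newcommand{\SV}{\operatorname{SV}}
\newcommand{\Eis}{\mathrm{Eis}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\cusp}{\mathrm{cusp}}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\Cas}{\mathcal D^{\mathrm{fol}}}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}
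\newcommand{\ty}{\mathsf t}
\newcommand{\fsl}{\mathfrak{sl}_2}

\begin{document}

\title[Siegel--Veech transforms and cusp forms for strata]
{Siegel--Veech transforms and cusp forms for strata: The case of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Athreya, Lagac\'e, M\"oller and Raum determined the closed span of the Siegel--Veech transforms on the stratum of tori with two marked points. We determine it on every stratum. Each configuration of saddle connections is given by one of finitely many combinatorial types and a condition on areas, or is a union of such. The orthogonal complement of the span consists of the functions with vanishing constant terms along the principal boundary. For every ergodic $\mathrm{SL}_2(\RR)$-invariant measure, the span is the sum of a discrete residual part and a Lebesgue integral of principal series. On all strata with at least three singular points, the cusp forms also carry Lebesgue spectrum of infinite multiplicity.
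\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

On a hyperbolic surface of finite area, the incomplete Eisenstein series span the orthogonal complement of the cusp forms. Their span consists of the residual eigenfunctions and all of the continuous spectrum. On a stratum of translation surfaces their role is taken by the Siegel--Veech transforms. Athreya, Cheung and Masur \cite{ACM} proved that these are square-integrable and asked for their closure. Athreya, Lagac\'e, M\"oller and Raum \cite{ALMR} divided the problem into three questions, which we paraphrase.
\begin{enumerate}[label=(Q\arabic*)]
\item Which configurations are needed to obtain all Siegel--Veech transforms?
\item Does their span contain the whole continuous spectrum of the foliated Laplacian?
\item Is its orthogonal complement a space of cusp forms, defined in terms of the boundary of the stratum?
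\end{enumerate}
Their main results \cite[Theorems 1.4 and 1.5]{ALMR} give the answers for the homogeneous space $\cH(0,0)$. We answer (Q1) and (Q3) for all strata, and (Q2) for all strata with at least three singular points.

Throughout, $\cH$ is a connected component of a stratum of area one surfaces with a set $\Sigma$ of $n\ge1$ labelled singular points, which may be zeros or marked points. We put $G=\mathrm{SL}_2(\RR)$ and $N=\{u_s=\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)\}$, and $\mu$ is an ergodic $G$-invariant probability measure on~$\cH$.

\medskip
\paragraph{\textbf{The perspective of Siegel--Veech transforms}}
A \emph{configuration} $\cC$ is a Borel choice of oriented saddle connections on each surface $x$ whose set $\Lambda^\cC_x$ of holonomy vectors is $G$-equivariant. Its transform is $\SV_\cC(f)(x)=\sum_{v\in\Lambda_x^\cC}f(v)$. Let $\CSV\subset L^2(\mu)$ be the closed span of these functions, for all $\cC$ and all $f\in C_c^\infty(\RR^2)$.

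The closed horocycles of the classical theory are replaced by the set $B$ of surfaces whose shortest horizontal saddle connection has length one. It inherits from $\mu$ a finite $N$-invariant measure $\nu$, see~\eqref{eq:unfold}. We call $F\in L^2(\mu)$ a \emph{cusp form} if
\begin{equation}\label{eq:cusp}
\int_B F(gx)\,d\nu_\xi(x)=0
\end{equation}
for almost every $g\in G$ and almost every ergodic component $\nu_\xi$ of $\nu$. It is then a formal matter that the cusp forms are the orthogonal complement of $\CSV$. The work lies in decomposing $\CSV$ and in finding the $\nu_\xi$.

\medskip
\paragraph{\textbf{The perspective of representation theory}}
We write $I_{\pm,it}$ for the even and odd principal series of $G$.

\begin{theorem}\label{intro:spectral}
For every ergodic $G$-invariant probability measure $\mu$ on $\cH$,
\[
L^2(\mu)=L^2(\mu)_\cusp\oplus\CSV,\qquad \CSV=\CSV_\res\oplus\CSV_\Eis .
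\]
Here $\CSV_\res$ is the direct sum of the constants and of at most countably many complementary series, each of finite multiplicity, and
\begin{equation}\label{eq:Eis}
\CSV_\Eis\cong\int_{\RR^+}^\oplus\big(m_+(t)\,I_{+,it}\oplus m_-(t)\,I_{-,it}\big)\,dt .
\end{equation}
Unless $\mu$ is supported on a closed orbit, $m_+(t)=\infty$ for almost every $t$.
\end{theorem}

Thus $\CSV$ contains no discrete series, no embedded eigenvalues and no singular continuous spectrum. Theorem~\ref{thm:isometry} refines this statement by an exact isometry.

\medskip
\paragraph{\textbf{The main results}}
Let now $\mu$ be the Masur--Veech measure. On almost every surface, the saddle connections parallel to a given one cut the surface into a cyclic chain of pieces $Y_1,\dots,Y_k$. Collapsing the boundaries of the pieces leads to a component of the principal boundary of Eskin, Masur and Zorich \cite{EMZ}. We record it, with the gluing data, as the \emph{type} $\ty$ of the saddle connection (Definition~\ref{def:type}). There are finitely many types. The areas of the pieces form a point $a$ of a simplex. For a Borel subset $A$ of this simplex, let $\cC_{\ty,A}$ be the configuration of saddle connections of type $\ty$ with $a\in A$. Let $\nu_{\ty,a}$ be the conditional measures of $\nu$ given $(\ty,a)$.

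\begin{theorem}\label{intro:main}
Let $\mu$ be the Masur--Veech measure on a component $\cH$ of any stratum.
\begin{enumerate}[label=(\alph*)]
\item Every configuration has almost everywhere the same holonomy vectors as a union $\bigcup_\ty\cC_{\ty,A_\ty}$.
\item The $\nu_{\ty,a}$ are the ergodic components of $\nu$. Thus $F$ is a cusp form if and only if $\int F(gx)\,d\nu_{\ty,a}(x)=0$ for all $\ty$ and Lebesgue almost all $(g,a)$.
\item There is an orthogonal decomposition
\[
L^2(\cH)=L^2(\cH)_\cusp\oplus\overline{\operatorname{span}}\big\{\SV_{\cC_{\ty,A}}(f):\ \ty,\ A,\ f\in C_c^\infty(\RR^2)\big\}.
\]
If $\cH\neq\cH(0)$, then no finite set of configurations spans the second summand.
\end{enumerate}
\end{theorem}

In $\cH(0,0)$ the pieces are either two cylinders or one slit torus. In the first case $\nu_{\ty,a}$ is the Haar measure on the torus of twists, and~\eqref{eq:cusp} is the vanishing of the Fourier--Heisenberg coefficient that defines cusp forms in \cite{ALMR}. The sets $z+\frac1M\Lambda$ used there do not consist of saddle connections for $M>1$. They can be replaced by cylinders of constrained area, and in this form the result extends to all strata.

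In higher genus there is no Fourier expansion that would exhibit cusp forms. We construct them with differential operators along the relative period foliation.

\begin{theorem}\label{intro:cusp}
Let $\mu$ be the Masur--Veech measure and $n\ge3$. There is a nonzero $G$-invariant differential operator that maps $C_c^\infty(\cH)$ into $L^2(\cH)_\cusp$. Moreover, $L^2(\cH)_\cusp$ contains infinitely many orthogonal copies of
\[
\int_{\RR^+}^\oplus\big(I_{+,it}\oplus I_{-,it}\big)\,dt .
\]
In particular, in every weight the foliated Laplacian has Lebesgue spectrum of infinite multiplicity orthogonal to all Siegel--Veech transforms.
\end{theorem}

So the answer to (Q2) is negative for $n\ge3$. For $n\le2$ in genus at least two we obtain a negative answer for every finite set of configurations, but we do not settle (Q2) for all configurations at once. We also do not determine the residual spectrum, and we do not treat the compound Laplacian of \cite{ALMR}.

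\medskip
\paragraph{\textbf{Notes and references}}
For closed orbits Theorem~\ref{intro:spectral} is the classical theory of Eisenstein series, see \cite{Vee89,BNRW}. Our proof uses the wave equation in the manner of Lax and Phillips \cite{LP}. Its geometric input, Lemma~\ref{lem:short}, is a counting version of the regularity theorem of \cite{AMY}. The measure $\nu$ and the formal adjoint of the transform are treated in great generality by Bj\"orklund and Hartnick \cite{BH}.

The decomposition along homologous saddle connections is due to \cite{EMZ}, and cylinders of constrained area were counted by Vorobets \cite{Vor}. What is new in Theorem~\ref{intro:main} is that there are no further measurable invariants. The shearing argument in its proof is a variant of the Mautner phenomenon, and Lemma~\ref{lem:tremor} is close to the theory of tremors \cite{CSW}.

The cubic Casimir element in Section~\ref{sec:diff} is that of \cite{ALMR}. The idea of producing cusp forms from an operator that annihilates Eisenstein series is taken from Lindenstrauss and Venkatesh \cite{LV}.

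\medskip
\paragraph{\textbf{Organization of the paper}}
Section~\ref{sec:SV} collects all transforms into a single operator. Section~\ref{sec:decomp} decomposes its range and proves Theorem~\ref{intro:spectral}. Configurations are classified in Section~\ref{sec:config}. Section~\ref{sec:diff} contains the proof of Theorem~\ref{intro:cusp}.

\section{Siegel--Veech transforms and constant terms}\label{sec:SV}

In this section we write $\CSV$ as the closed range of one operator $\Theta$, and show that $\Theta$ is asymptotically isometric on functions supported near the origin.

We use two facts about $\mu$. By \cite{EM} it is the affine measure on the area one locus of a linear manifold $\cM$. By \cite{ACM} for Masur--Veech measures, and by \cite[Theorem~1.4]{Bon} in general,
\begin{equation}\label{eq:L2}
\text{the number of holonomy vectors of length at most $R$ lies in $L^2(\mu)$.}
\end{equation}
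Marked points cause no difficulty, since branched covers turn them into zeros.

\subsection{Weights}
Let $\Lambda_x$ be the set of holonomy vectors of saddle connections on $x$ that are shortest in their direction. The $G$-space $\widetilde\cH=\{(x,v):v\in\Lambda_x\}$ carries the invariant measure obtained from $\mu$ by counting. It fibers over $\RR^2\setminus\{0\}=G/N$, and its fiber over $e_1$ is $B$. Hence there is an $N$-invariant measure $\nu$ on $B$ with
\begin{equation}\label{eq:unfold}
\int_\cH\sum_{v\in\Lambda_x}\Phi(x,v)\,d\mu(x)=\int_{\RR^2}\int_B\Phi(g_vx,v)\,d\nu(x)\,dv,
\qquad g_ve_1=v,
\end{equation}
see \cite[Section~2]{BH}. It is finite by~\eqref{eq:L2}.

A \emph{weight} is a bounded $G$-invariant Borel function $w$ on $\widetilde\cH$, or equivalently a bounded $N$-invariant Borel function on $B$. We put
\[
\SV_w(f)(x)=\sum_{v\in\Lambda_x}w(x,v)f(v).
\]
The weights are dense in $W=L^2(B,\nu)^N$. The involution $(x,v)\mapsto(x,-v)$ splits $W$ into an even part $W_+$ and an odd part $W_-$, and $\SV_w(f)=0$ if $f$ and $w$ have opposite parity. We therefore set
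\[
\cL=\big(L^2_{\mathrm{even}}(\RR^2)\otimes W_+\big)\oplus\big(L^2_{\mathrm{odd}}(\RR^2)\otimes W_-\big),
\]
with $G$ acting on the first factors. Let $\cL_0\subset\cL$ be the dense subspace spanned by the $f\otimes w$ with $f\in C_c^\infty(\RR^2\setminus\{0\})$ and $w$ a weight. We define the equivariant map
\[
\Theta:\cL_0\to L^2(\mu),\qquad \Theta(f\otimes w)=2^{-1/2}\SV_w(f).
\]

\begin{lemma}\label{lem:span}
The space $\CSV$ is the closure of $\Theta(\cL_0)$, and $\CSV^\perp=L^2(\mu)_\cusp$.
\end{lemma}

\begin{proof}
A weight with values in $\{0,1\}$ defines a configuration, and every weight is a uniform limit of linear combinations of these. Thus $\Theta(\cL_0)\subset\CSV$.

If two homology classes have parallel holonomy on a set of positive measure in a chart of $\cM$, then the ratio of the holonomies is constant. So almost surely every holonomy vector has the form $\lambda v$, with $v\in\Lambda_x$ and $\lambda$ in a fixed countable set. Given $\cC$, let $w_\lambda$ be the indicator function of the condition $\lambda v\in\Lambda_x^\cC$. Then $\SV_\cC(f)=\sum_\lambda\SV_{w_\lambda}(f(\lambda\,\cdot))$. By~\eqref{eq:L2} and dominated convergence, the sum converges in $L^2$ and $f$ may be cut off near the origin. This proves the first claim.

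For $F\in L^2(\mu)$, formula~\eqref{eq:unfold} gives the absolutely convergent integral
\begin{equation}\label{eq:adjoint}
\int_\cH\SV_w(f)\,F\,d\mu=\int_{\RR^2}f(v)\int_Bw(x)F(g_vx)\,d\nu(x)\,dv .
\end{equation}
It vanishes for all $f$ and $w$ if and only if, for almost all $v$, the conditional expectation of $F\circ g_v$ on the $N$-invariant $\sigma$-algebra is zero. This is~\eqref{eq:cusp}.
\end{proof}

\subsection{Short saddle connections}
The dilations $\delta_rf(v)=e^rf(e^rv)$ form a unitary group on $\cL$. It preserves $\cL_0$ and commutes with $G$.

\begin{lemma}\label{lem:short}
Let $\phi\in\cL_0$. As $r\to+\infty$, we have $\|\Theta\delta_r\phi\|\to\|\phi\|$, and $\Theta\delta_r\phi\to0$ weakly.
\end{lemma}

\begin{proof}
Let $\kappa$ be the expected counting measure of the pairs $(v,v')\in\Lambda_x^2$ with $v\wedge v'\ne0$. It is $G$-invariant, and finite on bounded sets by~\eqref{eq:L2}. The orbit $\{v\wedge v'=\tau\}$ is parametrized by $g\mapsto|\tau|^{1/2}(ge_1,\pm ge_2)$. As in \cite{ACM}, $\kappa$ is therefore the product of Haar measure with a measure $\sigma$ in the variable $\tau$. The set $\{g:|ge_1|^2+|ge_2|^2\le T\}$ is the preimage of a hyperbolic disc of area $\pi(T-2)_+$. Hence, with a suitable normalization,
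\[
\varepsilon^{-2}\,\kappa\big\{|v|^2+|v'|^2\le\varepsilon^2\big\}
=\int_{\RR\setminus\{0\}}\Big(\frac1{|\tau|}-\frac2{\varepsilon^2}\Big)_+d\sigma(\tau).
\]
The integrand is integrable for $\varepsilon=1$ and decreases pointwise to zero as $\varepsilon\to0$. So the left hand side tends to zero.

View $\delta_r\phi$ as a function on $\widetilde\cH$. It is $O(e^r)$ and is supported where $|v|=O(e^{-r})$. Expand $\|\Theta\delta_r\phi\|^2$ as a sum over pairs $(v,v')$. By~\eqref{eq:unfold} the pairs with $v'=\pm v$ contribute $\|\phi\|^2$. All other pairs are non-parallel and contribute $o(1)$. Finally, \eqref{eq:unfold} gives $\|\Theta\delta_r\phi\|_{L^1}=O(e^{-r})$, and weak convergence follows.
\end{proof}

\section{Decomposition of the span}\label{sec:decomp}

Our aim here is to prove Theorem~\ref{intro:spectral}, together with a property of compactly supported functions that is needed in Section~\ref{sec:diff}.

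\subsection{The wave equation}
Let $\Cas$ be the Casimir operator, normalized to be the hyperbolic Laplacian on rotation invariant functions, and put $\Omega=-4\Cas-1$. In every unitary representation $\Omega$ is essentially self-adjoint on smooth vectors. It acts by $t^2$ on $I_{\pm,it}$. The irreducible representations on which it is negative are the complementary series, where $-1<\Omega<0$, the trivial representation, where $\Omega=-1$, and the discrete series. Let $\Pi$ be the spectral projection of $\Omega$ to $(0,\infty)$ on $L^2(\mu)$. Since $\CSV$ is $G$-invariant, it is the orthogonal sum of
\[
\CSV_\Eis=\Pi\,\CSV\qquad\text{and}\qquad\CSV_\res=(1-\Pi)\,\CSV .
\]

On the plane we have $\Omega=-(\cE+1)^2$ and $\delta_r=e^{r(\cE+1)}$, where $\cE=v_1\partial_{v_1}+v_2\partial_{v_2}$. The Mellin transform
\[
\widehat\phi(t)(\theta)=(2\pi)^{-1/2}\int_0^\infty\phi(\rho\theta)\rho^{-it}\,d\rho,\qquad|\theta|=1,
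\]
is a unitary isomorphism
\begin{equation}\label{eq:Mellin}
\cL\cong\int_\RR^\oplus\big(I_{+,it}\otimes W_+\ \oplus\ I_{-,it}\otimes W_-\big)\,dt,
\end{equation}
under which $\delta_r$ becomes multiplication by $e^{irt}$. Let $\cL^>$ and $\cL^<$ be the parts with $t>0$ and $t<0$. They are isomorphic representations.

\begin{theorem}\label{thm:isometry}
The map $\Pi\Theta$ extends to a bounded equivariant operator $E:\cL\to\CSV_\Eis$ with dense range. Its restrictions to $\cL^>$ and to $\cL^<$ are isometries. The space $\CSV_\res$ contains no discrete series and no kernel of $\Omega$. With $S=\sqrt{-\Omega}$ on this space, we have $0<S\le1$ and
\begin{equation}\label{eq:res}
(1-\Pi)\Theta\delta_r\phi=e^{-rS}(1-\Pi)\Theta\phi\qquad(\phi\in\cL_0,\ r\in\RR).
\end{equation}
\end{theorem}

\begin{proof}
By~\eqref{eq:L2}, the map $f\mapsto\SV_w(f)$ is continuous from test functions to $L^2(\mu)$. So $\Theta$ takes values in smooth vectors and commutes with the Lie algebra.

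We first exclude the discrete series. Let $h\in L^2(\mu)$ be a vector of extreme weight $\pm k$ in a discrete series, $k\ge2$, and fix $w$. Define a distribution $c$ on $\CC\setminus\{0\}$ by $\langle f,c\rangle=\langle\SV_w(f),h\rangle$. It has extreme weight as well. That is, either it has angular frequency $k$ and is killed by $\bar z\partial_z$, or it has angular frequency $-k$ and is killed by $z\partial_{\bar z}$. So $c$ is a multiple of $\bar z^{-k}$ or of $z^{-k}$, and $\langle\delta_rf,c\rangle=e^{(k-1)r}\langle f,c\rangle$. Lemma~\ref{lem:short} forces $c=0$. Thus $h\perp\CSV$, and $\Omega\ge-1$ on $\CSV$.

For $\phi\in\cL_0$, the curve $y(r)=\Theta\delta_r\phi$ in $L^2(\mu)$ is smooth and satisfies
\[
y''=-\Omega y .
\]
Its component in $\ker\Omega$ is affine in $r$ and tends weakly to zero, so it vanishes. Write $\Pi_J$ for the spectral projection of $\Omega$ to a compact interval $J$. If $J\subset(-\infty,0)$, then $\Pi_Jy(r)=e^{rS}\alpha+e^{-rS}\beta$, and boundedness as $r\to+\infty$ gives $\alpha=0$. This proves~\eqref{eq:res}. In particular $(1-\Pi)y(r)\to0$ in norm, and so
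\begin{equation}\label{eq:limit}
\lim_{r\to+\infty}\|\Pi y(r)\|=\|\phi\| .
\end{equation}

Put $T=\sqrt\Omega$ on the range of $\Pi$. If $J\subset(0,\infty)$, then $\Pi_Jy(r)=e^{irT}\alpha_J+e^{-irT}\beta_J$ for unique vectors $\alpha_J,\beta_J$ in the range of $\Pi_J$. The mean of $\|\Pi_Jy(r)\|^2$ over $[0,R]$ tends to $\|\alpha_J\|^2+\|\beta_J\|^2$ as $R\to\infty$, so this sum is at most $\|\phi\|^2$. Letting $J$ exhaust $(0,\infty)$, we obtain unique vectors $\alpha,\beta$ with
\[
\Pi y(r)=e^{irT}\alpha+e^{-irT}\beta .
\]
Averaging once more and using~\eqref{eq:limit} gives $\|\alpha\|^2+\|\beta\|^2=\|\phi\|^2$.

Thus $\phi\mapsto(\alpha,\beta)$ extends to a linear isometry on $\cL$. By uniqueness it intertwines $\delta_r$ with $(e^{irT},e^{-irT})$, and hence it intertwines the spectral projections of these two groups. Since $T>0$, we get $\beta=0$ on $\cL^>$ and $\alpha=0$ on $\cL^<$. The theorem follows from $\Pi\Theta\phi=\alpha+\beta$.
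\end{proof}

\subsection{Multiplicities}
We will repeatedly use the following consequence of polar decomposition. If a densely defined, closable, equivariant operator between unitary representations has dense range, then its target embeds in its source.

\begin{lemma}\label{lem:infinite}
If $\mu$ is not supported on a closed orbit, then $\dim W_+=\infty$.
\end{lemma}

\begin{proof}
Take a surface in $\cM$ on which parallel saddle connections define proportional functionals on $T\cM$. It has a direction containing a cylinder \cite{Mas86}. The cylinders in this direction persist on nearby surfaces of $\cM$. Each has area $\hol(\gamma)\wedge\hol(\beta)$, where $\gamma$ is its core curve and $\beta$ a saddle connection crossing it.

Suppose that each of these areas is a constant multiple of the total area. Then the Hermitian area form has rank two on $T\cM$, and all the $\gamma$ and $\beta$ vanish on its kernel. The image of $T\cM$ in absolute cohomology is symplectic \cite{AEM}, so $\cM$ has rank one. By \cite[Theorem~1.5]{Wri} our direction is then periodic. Hence the $\beta$ and the saddle connections parallel to $\gamma$ generate relative homology. So the kernel is zero, $\dim_\CC\cM=2$, and $\mu$ is supported on a closed orbit.

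Otherwise the normalized area of some cylinder is a non-constant analytic function. The list of areas of the cylinders parallel to $v$ is then an even invariant function on $\widetilde\cH$ whose distribution is not purely atomic. This gives $\dim W_+=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:spectral}]
The first decomposition is Lemma~\ref{lem:span}. By Theorem~\ref{thm:isometry}, the space $\CSV_\res$ involves only the trivial representation and complementary series. The former occurs because some transforms have nonzero mean. The latter occur discretely and with finite multiplicity in $L^2(\mu)$, by the main theorem of \cite{AG}. The representation $\CSV_\Eis$ contains a copy of $\cL^>$ and embeds in $\cL$. By~\eqref{eq:Mellin} it has the form~\eqref{eq:Eis}, with
\begin{equation}\label{eq:mult}
\dim W_\pm\le m_\pm(t)\le2\dim W_\pm .
\end{equation}
Lemma~\ref{lem:infinite} completes the proof.
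\end{proof}

\subsection{Functions of compact support}

\begin{proposition}\label{prop:compact}
If $\chi\in L^2(\mu)$ has compact support in $\cH$ and is not a cusp form, then $\widehat{E^*\chi}(t)\ne0$ for almost every $t\in\RR$.
\end{proposition}

\begin{proof}
Choose $\phi\in\cL_0$ such that $c(r)=\langle\Theta\delta_r\phi,\chi\rangle$ is not identically zero. Saddle connections have length bounded below on the support of $\chi$. After dilating $\phi$ we may therefore assume that $c(r)=0$ for $r\ge0$. By Theorem~\ref{thm:isometry} we have $c=c_0+c_1$ with
\[
c_0(r)=\int_{(0,1]}e^{-rs}\,d\eta(s),\qquad
c_1(r)=\int_\RR e^{irt}p(t)\,dt,\qquad
p(t)=\big\langle\widehat\phi(t),\widehat{E^*\chi}(t)\big\rangle,
\]
where $\eta$ is a finite complex measure. Since $\widehat\phi$ is bounded, $p\in L^1\cap L^2$ and $c_1\in L^2$.

For $r\ge0$ we have $c_1=-c_0$, so $\int_0^\infty c_1(r)e^{zr}dr=-\int(s-z)^{-1}d\eta(s)$ for $\operatorname{Re}z<0$. The right hand side is holomorphic off $[0,1]$. Consequently
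\[
M(z)=\int_{-\infty}^0c_1(r)e^{zr}\,dr-\int\frac{d\eta(s)}{s-z}
\]
is holomorphic on the connected set $\{\operatorname{Re}z>0\}\setminus(0,1]$, and has non-tangential limit $2\pi p(t)$ at almost every point $-it$.

Suppose that $p$ vanishes on a set of positive measure. Privalov's uniqueness theorem \cite[Chapter~III]{Koo}, applied in a quadrant, gives $M=0$. Then $p=0$ and $c_1=0$. The analytic function $c_0$ vanishes for $r\ge0$, hence everywhere. So $c=0$, a contradiction.
\end{proof}

\section{A complete set of configurations}\label{sec:config}

From now on $\mu$ is the Masur--Veech measure. We prove Theorem~\ref{intro:main} in two steps. A shearing argument shows that a weight depends only on the horizontal foliation and on the areas of the pieces. Ergodicity on the boundary strata then removes the dependence on the foliation.

\subsection{Pieces and types}\label{ssec:types}
Let $X$ be the underlying topological surface. We write period coordinates as $\sx+i\sy$ with $\sx,\sy\in H^1(X,\Sigma;\RR)$. Let $\widehat B$ be the set of surfaces, of any area, obtained from $B$ by vertical stretching. We extend weights to $\widehat B$ so that they are invariant under this stretching. A point of $\widehat B$ is \emph{generic} if all integral classes killed by $\sy$ are proportional. By~\eqref{eq:unfold}, $\nu$-almost every point is generic.

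Let $\gamma_1,\dots,\gamma_k$ be the horizontal saddle connections of a generic surface, oriented to the right. Their classes are positive multiples of each other. Hence the dual graph, with its edges oriented upwards, has a one-dimensional cycle space spanned by a positive vector. It is therefore a directed cycle, and all $\gamma_j$ have the same class $\gamma$. Cutting along them gives cyclically ordered \emph{pieces} $Y_1,\dots,Y_k$, each with one lower and one upper boundary edge. A piece is either a cylinder or a minimal component of the horizontal flow. Put
\[
V=\{b\in H^1(X,\Sigma;\RR):b(\gamma)=0\}=\bigoplus_jV_j,\qquad V_j=H^1(Y_j,\partial Y_j\cup\Sigma;\RR).
\]
Let $d_j=\dim V_j$, and write $\sy=\sum\sy_j$ accordingly. For $p\in H^1(X,\Sigma;\RR)$ and $q\in V$, let $\langle p,q\rangle_j=\int_{Y_j}p\wedge q$ be the pairing of $H^1(Y_j)$ with $H^1(Y_j,\partial Y_j)$. It is alternating on $V$, and the area of $Y_j$ is $a_j=\langle\sx,\sy\rangle_j$.

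Near a generic point, the generic points form a conull subset of the affine space $\{\sx(\gamma)=1,\ \sy\in V\}$. The $\gamma_j$ remain their only horizontal saddle connections. Indeed, others would have length one and would converge to a horizontal chain of length one, that is, to some $\gamma_j$. By~\eqref{eq:unfold}, $\nu$ is a constant multiple of the measure that Lebesgue measure on these affine spaces induces in area one. So
\[
\widehat\nu=e^{-\mathrm{area}}\cdot\mathrm{Leb}
\]
is a finite $N$-invariant measure on $\widehat B$. Stretching $Y_j$ vertically by a factor $\lambda$ multiplies Lebesgue measure by $\lambda^{d_j}$.

The following convexity statement is well known, compare \cite[Theorem~1.2]{MW}.

\begin{lemma}\label{lem:convex}
Two translation surfaces with isomorphic horizontal oriented measured foliations are joined by a path along which this foliation is constant and $\sx$ is affine.
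\end{lemma}

\begin{proof}
Identify the two foliations. The two local horizontal coordinates are defined up to constants and increase strictly along leaves. So does every convex combination of them. Together with the common vertical coordinate, it defines a translation structure with the same cone angles.
\end{proof}

Let $Y_j$ be a minimal piece. Collapsing each of its boundary circles to a point gives a closed surface with an oriented measured foliation $\cF_j$ without saddle connections. We \emph{decorate} $\cF_j$ with the two sectors between adjacent prongs that contained the lower and the upper edge. We also retain the labels of the singular points, including those of the endpoints of these edges. The collapse can be undone by inserting the edges into the two sectors. Hence the decorated $\cF_j$ and the labelled cylinders, whose heights are their areas, determine the horizontal measured foliation of the surface up to isomorphism.

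We recall the usual local coordinates for such foliations \cite{Vee82}. The first return to a suitable short vertical segment issuing from a singular point decomposes $\cF_j$ into $d_j$ strips, glued by an irreducible interval exchange. The gluing pattern is stable under small deformations, and the widths $\lambda_j\in\RR^{d_j}$ of the strips are linear coordinates for $\sy_j\in V_j$. This has three consequences.
\begin{enumerate}[label=(\roman*)]
\item Almost surely the horizontal flow is ergodic on each minimal piece, since almost every irreducible interval exchange is uniquely ergodic \cite{Mas82,Vee82}.
\item By the zippered rectangle construction, $\cF_j$ is the horizontal foliation of a closed translation surface $Y_j'$ of area one.
\item For any such $Y_j'$, the same strips define a submersion $\lambda_j$ near $Y_j'$ in its stratum. Equal values of $\lambda_j$, there and on $\widehat B$, give isomorphic decorated foliations.
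\end{enumerate}
The decorated surfaces of area one form a finite cover of the stratum of $Y_j'$. Let $\cK_j$ be the connected component containing $Y_j'$. It depends only on $\cF_j$ by Lemma~\ref{lem:convex}, and it is locally constant by (iii).

\begin{definition}\label{def:type}
The \emph{type} $\ty$ of a generic point is the cyclic sequence that lists the component $\cK_j$ for each minimal piece and the boundary labels for each cylinder. Its \emph{area vector} is $a=(a_1,\dots,a_k)$. For a saddle connection with holonomy $v$ on $x$, we take the type and the area vector of $g_v^{-1}x$.
\end{definition}

There are finitely many types, and for each we fix a numbering of the pieces. If $\ty$ has cyclic symmetries, then $a$ is defined up to these, and the sets $A$ in $\cC_{\ty,A}$ are taken to be symmetric. Stretching the pieces shows that, for a given type, $a$ has density proportional to $\prod a_j^{d_j-1}$ on the simplex.

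\subsection{Invariance along real leaves}
Two generic points of $\widehat B$ lie in the same \emph{leaf} if there is an isomorphism of their horizontal measured foliations under which corresponding pieces have equal area. In a chart, the \emph{plaques} are the fibers of $(\sy,a)$. They are affine, with tangent space
\[
\{b\in V:\langle b,\sy\rangle_j=0\text{ for all }j\}
\]
in the real direction. This space has constant dimension near a generic point, since the $j$-th condition is void for a cylinder and non-trivial for a minimal piece. By Lemma~\ref{lem:convex}, any two plaques of a leaf are joined by a chain of overlapping plaques.

\begin{lemma}\label{lem:tremor}
For almost every point of $\widehat B$ the following holds. If $c\in V$ satisfies $|c(\beta)|\le2|\sy(\beta)|$ for all saddle connections $\beta$, and $\langle\sx,c\rangle_j=0$ for all $j$, then $c=0$.
\end{lemma}

\begin{proof}
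We show that the component of $c$ in $V_j$ is a multiple $\theta_j\sy_j$. Then $0=\langle\sx,c\rangle_j=\theta_ja_j$ gives the claim. For a cylinder $V_j$ is a line, so let $Y_j$ be minimal, with ergodic horizontal flow.

The geodesic representative of a path $\sigma$ with endpoints in $\Sigma$ minimizes the total vertical variation. Hence $|c(\sigma)|\le2\int_\sigma|dy|$. Let $J\subset Y_j$ be an upward vertical segment with endpoints on separatrices. Following these to their singular ends extends $J$ to a path $\sigma_J$. The function $J\mapsto c(\sigma_J)$ is additive, invariant under sliding along leaves, and bounded by twice the length of $J$. Separatrices are dense in $Y_j$, so this function is given by a bounded flow-invariant density. By ergodicity the density is a constant $\theta_j$. The $\sigma_J$ span the dual of $V_j$, and the claim follows.
\end{proof}

\begin{proposition}\label{prop:leaf}
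Every weight $w$ is essentially constant on almost every leaf.
\end{proposition}

\begin{proof}
We use the continuous norm $\|c\|_x=\sup_\beta|c(\beta)|/|\hol_x(\beta)|$ of \cite{AGY}, where $\beta$ runs over saddle connections. For generic $x$ and $s\ge1$, let $K_s(x)$ be the compact set of those $c\in V$ with
\[
|c(\beta)|\le2|\sy(\beta)|+s^{-1}|\sx(\beta)|\quad\text{for all }\beta,\qquad
|\langle\sx,c\rangle_j|\le s^{-1}\quad\text{for all }j .
\]
These sets decrease with $s$, and by Lemma~\ref{lem:tremor} their intersection is almost surely $\{0\}$. Thus $\epsilon_s(x)=\max_{c\in K_s(x)}\|c\|_x$ tends to zero almost everywhere. Since $\widehat\nu$ is finite and $N$-invariant,
\begin{equation}\label{eq:eps}
\epsilon_s\circ u_s\to0\quad\text{in measure as }s\to\infty .
\end{equation}

Let $O$ be a small box, relatively compact in a chart around a generic point. Let $b=b(\sy)\in V$ be a smooth, $C^1$-small vector field with $\langle b,\sy\rangle_j=0$ for all $j$. We may assume that $\|b\|_x\le1$ and $|\langle\sx,b\rangle_j|\le1$ on $O$. For $1\le s\le\infty$ put
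\[
\Phi_s(\sx,\sy)=(\sx+b,\ \sy-b/s).
\]
These maps are embeddings of $O$ into the chart, with Jacobians bounded below.

The map $u_s$ takes the straight segment from $x$ to $\Phi_s(x)$ to a straight segment that starts at $u_sx$ and has velocity $(0,-b/s)$. Let $\sx'=\sx+s\sy$ be the real part of $u_sx$. Then
\[
|b(\beta)|\le|\hol_x(\beta)|\le|\sx'(\beta)|+(s+1)|\sy(\beta)|,
\qquad\langle\sx',b\rangle_j=\langle\sx,b\rangle_j .
\]
So $b/s\in K_s(u_sx)$. Outside a set of arbitrarily small measure, $u_sx$ lies in a compact set that does not depend on $s$. Hence~\eqref{eq:eps} shows that the distance between $u_s\Phi_s(x)$ and $u_sx$ tends to zero in measure on $O$.

Lusin's theorem has the following consequence. Suppose that two families of maps $T_s,T_s'$ push $\widehat\nu|_O$ forward to measures bounded by a fixed multiple of $\widehat\nu$, and that their distance tends to zero in measure. Then $w\circ T_s-w\circ T_s'\to0$ in measure. We apply this to $(u_s\Phi_s,u_s)$ and to $(\Phi_s,\Phi_\infty)$. As $w\circ u_s=w$, we find that $w\circ\Phi_s$ tends both to $w$ and to $w\circ\Phi_\infty$. Thus
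\[
w(\sx+b(\sy),\sy)=w(\sx,\sy)\qquad\text{almost everywhere on }O .
\]

Let $b$ run through the small linear combinations of a local frame. By Fubini's theorem $w$ is essentially constant on almost every plaque of $O$. Countably many boxes cover the generic points, and their transition maps preserve null sets of plaques. So on almost every leaf $w$ is essentially constant on all plaques, and the constants agree.
\end{proof}

\subsection{Ergodic components}

\begin{proof}[Proof of Theorem~\ref{intro:main}]
Fix a weight $w$ and a type $\ty$. Let $\cK=\prod\cK_j$, the product being over the minimal pieces. For $Y'=(Y_j')\in\cK$ and $a\in\RR_{>0}^k$, consider the generic points of type $\ty$ and area vector $a$ whose decorated foliations $\cF_j$ are those of the $Y_j'$. They form one leaf or the empty set. If they form a leaf on which $w$ is essentially constant, let $w'(Y',a)$ be this constant. Otherwise put $w'(Y',a)=0$.

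Suppose that $x$ lies in the leaf attached to $(Y',a)$. By (iii), the map $((\lambda_j)_j,a)$ is a submersion both near $x$ and near $(Y',a)$, and it matches the plaques near $x$ with the points to which their leaves are attached. By Proposition~\ref{prop:leaf}, the functions $w$ and $w'$ are therefore locally the pullbacks of one measurable function of $((\lambda_j)_j,a)$, up to null sets. In particular $w'$ is measurable.

The horocycle flow on a factor $\cK_j$ does not change the horizontal measured foliation, so it preserves $w'$. This flow is ergodic. Indeed, the Hopf argument of \cite{Mas82,Vee82} gives ergodicity of the Teichm\"uller flow on every connected finite cover of a stratum, and the Mautner phenomenon applies. Hence $w'(Y',a)=h_\ty(a)$ almost everywhere, for some function $h_\ty$. By the preceding paragraph $w=h_\ty(a)$ at almost every point of $\widehat B$ of type $\ty$. Invariance under vertical stretching gives the same conclusion on $B$.

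Conversely, $\ty$ and $a$ are $N$-invariant. So they generate the invariant $\sigma$-algebra of $(B,\nu)$, which is~(b). Almost surely all holonomy vectors lie in $\Lambda_x$, since parallel saddle connections are homologous. A configuration is thus given by a weight with values in $\{0,1\}$, and (a) follows. The decomposition in (c) follows from (a) and Lemma~\ref{lem:span}.

Finally, the even and odd parts of finitely many weights span a finite-dimensional subspace of $W$. As in~\eqref{eq:mult}, the principal series have finite multiplicity in the span of their transforms. If $\cH\ne\cH(0)$, this span misses Lebesgue spectrum of infinite multiplicity in $\CSV$, by Theorem~\ref{intro:spectral}.
\end{proof}

\section{Differential operators and the spectrum of cusp forms}\label{sec:diff}

In this section $n\ge3$. We construct a noncommutative algebra of invariant differential operators in which some nonzero element annihilates all Siegel--Veech transforms. In genus at least two no nonzero two-sided ideal does so. Theorem~\ref{intro:cusp} follows by comparing multiplicities.

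\subsection{An algebra of invariant operators}
The $G$-action is generated by the vector fields
\[
U=\sy\cdot\partial_\sx,\qquad U^-=\sx\cdot\partial_\sy,\qquad H=\sx\cdot\partial_\sx-\sy\cdot\partial_\sy .
\]
A function $\rho:\Sigma\to\RR$ defines a class in $H^1(X,\Sigma;\RR)$ with vanishing absolute periods. It gives global, measure preserving vector fields $P_\rho=\rho\cdot\partial_\sx$ and $Q_\rho=\rho\cdot\partial_\sy$ on $\cH$. The associated cubic Casimir element is
\begin{equation}\label{eq:cubic}
C_\rho=U^-P_\rho^2-HP_\rho Q_\rho-UQ_\rho^2
=\big(U^-P_\rho-HQ_\rho+2Q_\rho\big)P_\rho-Q_\rho^2\,U .
\end{equation}
It commutes with $\fsl$. This follows from $[U,U^-]=-H$, $[U,H]=2U$, $[U,Q_\rho]=-P_\rho$ and $[U,P_\rho]=0$, since $C_\rho$ has weight zero for $H$.

Choose distinct points $z_0,z_1,z_2\in\Sigma$. If the genus is at least two, we take $z_2$ to be a zero of positive order. For $j=1,2$ let $\rho_j$ be the indicator function of $z_j$, and write $P_j,Q_j$ for its vector fields. Let $\mathfrak l$ be the complex Lie algebra spanned by $U,U^-,H,P_1,Q_1,P_2,Q_2$. These fields are pointwise independent, so the enveloping algebra $\mathrm U(\mathfrak l)$ acts faithfully by differential operators. Let $\cA\subset\mathrm U(\mathfrak l)$ be the centralizer of $\fsl$. Its elements commute with $G$, and it is closed under the formal adjoint $D\mapsto D^*$. Its center contains $\Omega$ and
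\[
Z=P_1Q_2-Q_1P_2 .
\]

\begin{lemma}\label{lem:algebra}
The algebra $\cA$ has no zero divisors, and finitely many nonzero right ideals have nonzero intersection. Every nonzero two-sided ideal contains $p(Z,\Omega)$ for some polynomial $p\ne0$.
\end{lemma}

\begin{proof}
The element $Z$ is central in $\mathrm U(\mathfrak l)$. After inverting it, the entries of $\left(\begin{smallmatrix}P_1&P_2\\Q_1&Q_2\end{smallmatrix}\right)$ generate the coordinate ring of $\mathrm{GL}_2$, on which $\fsl$ acts by left translations. So $\mathrm U(\mathfrak l)[Z^{-1}]$ is the ring of algebraic differential operators on $\mathrm{GL}_2$ along the fibers of the determinant. Its invariants are
\[
\cA[Z^{-1}]\cong\CC[Z,Z^{-1}]\otimes\mathrm U(\fsl),
\]
where the last factor acts by right translations. The Casimir elements of the left and right actions agree. This ring is a Noetherian domain, so any two nonzero right ideals meet. Moreover, every nonzero ideal in the enveloping algebra of $\fsl$ over the field $\CC(Z)$ meets the center $\CC(Z)[\Omega]$ nontrivially \cite[Proposition~4.2.2]{Dix}. Both claims follow by clearing central denominators.
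\end{proof}

\subsection{The action on Siegel--Veech transforms}
We let $\cA$ act on transforms in the sense of distributions.

\begin{proposition}\label{prop:annihilate}
There is a nonzero $D_0\in\cA$ with $D_0\,C_c^\infty(\cH)\subset L^2(\cH)_\cusp$.
\end{proposition}

\begin{proof}
Every weight is a finite sum of weights $w$ on whose support the boundary $\partial\gamma$ is constant. For such a $w$, one of $\rho=\rho_1,\rho_2,\rho_1+\rho_2$ satisfies $\rho(\partial\gamma)=0$. Then $\rho\in V$. Also $\langle\rho,\sy\rangle_j=0$, because $\rho$ has no absolute periods. So the local flow of $P_\rho$ preserves the generic part of $B$ with this $\partial\gamma$, its leaves, and the measure $\nu$ on it. By Proposition~\ref{prop:leaf} it preserves $w$.

The finite measure $w\nu$, viewed as a distribution on $\cH$, is thus killed by $P_\rho$ and by $U$. By~\eqref{eq:cubic} it is killed by $C_\rho$. Since $C_\rho^*$ commutes with $G$, formula~\eqref{eq:adjoint} shows that $\SV_w(f)\perp C_\rho^*\psi$ for all $\psi\in C_c^\infty(\cH)$. Now take for $D_0$ a nonzero element in the intersection of the three right ideals $C_\rho^*\cA$.
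\end{proof}

The next proposition uses the discontinuities of Siegel--Veech transforms in higher genus. The \emph{parity} of a function on $\cH$ refers to the action of $-1\in G$. The transform $\SV_w(f)$ has the parity of~$f$.

\begin{proposition}\label{prop:faithful}
Let the genus be at least two, and fix a parity. For every nonzero $D\in\cA$ there are $D'\in\cA$ and $\psi\in C_c^\infty(\cH)$ of this parity such that $D'D\psi$ is not a cusp form.
\end{proposition}

\begin{proof}
Otherwise $D^*$ annihilates the $\cA$-module of distributions generated by the transforms of this parity. The annihilator of this module is a two-sided ideal. By Lemma~\ref{lem:algebra}, some $p(Z,\Omega)\ne0$ then kills all these transforms. We refute this near a suitable surface $x_0$.

The component $\cH$ is adjacent to the minimal stratum \cite[Corollary~4]{KZ}. Near a point of the minimal stratum, the ways of distributing the $n$ singular points form a connected set, a configuration space of points in a disc. Hence all ways of breaking up the zero \cite[Section~8.1]{EMZ} lead into $\cH$.

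We first break up the zero so that only $z_0,z_1,z_2$ still coincide. On a much smaller scale we split off $z_1$ along a horizontal saddle connection $\beta_2$, with $z_1$ at its right end. We then split off $z_0$ along a horizontal saddle connection $\beta_1$ from $z_0$ to $z_2$. In this last step $z_2$ receives a block of consecutive horizontal prongs that begins with an outgoing one, and we let the block begin with $\beta_2$. On the resulting surface $x_0$, the path $\beta_1\beta_2$ from $z_0$ to $z_1$ has angle $\pi$ at $z_2$ on one side, and angle at least $3\pi$ on the other. It lies in an embedded metric disc of much larger radius.

Near $x_0$ put $u=\hol(\beta_1)$, $v=\hol(\beta_1)+\hol(\beta_2)$ and $q=v\wedge u$, and let $v_0$ be the value of $v$ at $x_0$. The disc contains exactly one geodesic from $z_0$ to $z_1$. This geodesic is a saddle connection precisely when the smaller angle at $z_2$ is less than $\pi$, which happens on one side of $\{q=0\}$. Let $w$ be the indicator function of the saddle connections from $z_0$ to $z_1$, and let $f$ be supported near $\pm v_0$. Then, almost everywhere near $x_0$,
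\[
\SV_w(f)=f(v)\,h_0(q),
\]
where $h_0$ is the indicator function of one of the two half-lines.

The map $(u,v)$ is a submersion, and on functions of $(u,v)$ we have $Z=\partial_{v_1}\partial_{u_2}-\partial_{v_2}\partial_{u_1}$. The $j$-th derivative $h_j$ of $h_0$ is homogeneous of degree $-j$, so
\[
Z\big(f(v)h_j(q)\big)=\big((\cE+2)f\big)h_{j+1}+fq\,h_{j+2}=\big((\cE+1-j)f\big)h_{j+1}.
\]
The operator $\Omega$ acts on $f$ by $-(\cE+1)^2$. If $p$ has degree $\ell$ in $Z$, it follows that
\[
p(Z,\Omega)\SV_w(f)=\sum_{j=0}^\ell\big(p_j(\cE)f\big)(v)\,h_j(q)
\]
near $x_0$, with polynomials $p_j$ independent of $f$ and $p_\ell\ne0$. The $h_j(q)$ are linearly independent over the functions of $v$. Choosing $f$ of the given parity with $(p_\ell(\cE)f)(v_0)\neq0$ gives the contradiction.
\end{proof}

\subsection{Continuous spectrum of cusp forms}

\begin{proof}[Proof of Theorem~\ref{intro:cusp}]
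The first claim is Proposition~\ref{prop:annihilate}.

Let the genus be at least two, and fix a parity $\pm$. For a subrepresentation $\cR\subset L^2(\cH)$, let $m(\cR)(t)\in\{0,1,\dots,\infty\}$ be the multiplicity of $I_{\pm,it}$ in its absolutely continuous part. All inequalities between such functions are meant for almost every $t>0$. For $D\in\cA$, let $\cR_D$ be the closure of $D\,C_c^\infty(\cH)$. We claim:
\begin{equation}\label{eq:descent}
\text{for every $D\ne0$ there is $D_1\ne0$ in $\cA$ with }m(\cR_D)\ge m(\cR_{D_1})+1 .
\end{equation}

Choose $D'$ and $\psi$ as in Proposition~\ref{prop:faithful}. The operator $D'$, with domain $D\,C_c^\infty(\cH)$, is closable, equivariant and densely defined in $\cR_D$. Its range is dense in $\cR_{D'D}$. Hence
\[
m(\cR_D)\ge m(\cR_{D'D}).
\]
By Lemma~\ref{lem:algebra} there is a nonzero $D_1\in D'D\cA\cap D_0\cA$. Then $\cR_{D_1}$ consists of cusp forms and lies in $\cR_{D'D}$. Write $\cR_{D'D}=\cR_{D_1}\oplus\cR'$.

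Since $E^*$ kills cusp forms, $E^*\cR'$ contains $E^*\chi$ for $\chi=D'D\psi$. The function $\chi$ has compact support and parity $\pm$, and it is not a cusp form. By Proposition~\ref{prop:compact}, the closure of $E^*\cR'$ in~\eqref{eq:Mellin} has multiplicity at least one for almost every $t$. This closure embeds in $\cR'$, so $m(\cR')\ge1$. This proves~\eqref{eq:descent}.

Iterating~\eqref{eq:descent} gives $m(\cR_D)=\infty$ for every $D\ne0$. The case $D=D_0$, for both parities, proves the theorem in genus at least two.

In genus one, consider the map $\cH(0,\dots,0)\to\cH(0,0)$ that forgets all but two points. A type consists of $n$ cylinders or of one slit torus. The corresponding $\nu_{\ty,a}$ is mapped to a measure of the same kind on $\cH(0,0)$, or to the Masur--Veech measure if an endpoint of the slit is forgotten. Cusp forms have mean zero, so by Theorem~\ref{intro:main}(b) they pull back to cusp forms. The claim now follows from the case of $\cH(0,0)$, which is contained in \cite[Theorem~1.1, Proposition~1.2 and Theorem~1.4]{ALMR}.
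\end{proof}

\end{document}
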